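\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\Av}{\mathbf{A}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\ip}[2]{\langle #1 \,|\, #2 \rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Point interactions and the Born approximation]{Homogenization of
point interactions from the first Born approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

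\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cafiero, Correggi and Fermi on the
$\Gamma$-convergence of the energy of a quantum particle in $\R^d$, $d=2,3$,
subject to an electromagnetic field and to $N\to\infty$ weak point
interactions. At energy $-\lambda^2$, the first Born approximation shows that
the resolvent differs asymptotically from the homogenized one by
$\mathcal{O}(\lambda^{-6})$. Returning to a fixed energy costs only a factor
$\mathcal{O}(\lambda^4)$, so the two must agree in the limit. The interaction
between distinct centers is bounded once, and its limit is never computed.
The argument also gives norm resolvent convergence without any trapping
hypothesis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
A point interaction describes a scatterer that is much smaller than the
wavelength of the incoming particle. Since the work of Berezin and Faddeev
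\cite{BF61}, such interactions have been understood as self-adjoint
extensions, whose resolvents differ from the unperturbed one by an explicit
operator of finite rank. The standard account is \cite{AGHH88}.

We are concerned with the operator $H_0=(-i\nabla+\Av)^2+V$ in two or three
dimensions, perturbed by $N$ point interactions. The centers fill a bounded
region with limiting density $U$, and a center at $\xv$ has coupling parameter
$Na(\xv)>0$. As $N\to\infty$, the particle should see the cloud of scatterers
as the potential $-U/a$.

Figari, Holden and Teta \cite{FHT88} proved a result of this kind for random
centers in $\R^3$. Strong resolvent approximations of measure potentials by
point interactions were then obtained in \cite{BFT98} in three dimensions, in
\cite{EN03} in two, and in \cite{Oz06} in the presence of a magnetic field.
The theorem we prove is due to Cafiero, Correggi and Fermi
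\cite[Thm.~2.1]{CCF26}. It asserts the $\Gamma$-convergence of the quadratic
forms when the centers are separated on the scale $N^{-1/d}$. From it they
deduce strong resolvent convergence, and norm resolvent convergence if $H_0$
has compact resolvent.

The main difficulty in this problem has been the limit of the sums over
distinct centers, which involve the singular Green function of $H_0$. In
\cite{EN03} the convergence of such sums is one of the hypotheses. In
\cite{CCF26} it is proved, by combining compactness of the charge
distributions, an expansion of the magnetic Green function near the diagonal,
a regularization of its singularity and the Hardy--Littlewood--Sobolev
inequality.

Our observation is that this limit is not needed. At energy $-\lambda^2$ the
sums in question contribute only $\mathcal{O}(\lambda^{-6})$ to the resolvent,
and any error $o(\lambda^{-4})$ disappears if one lets $\lambda\to\infty$
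\emph{after} $N\to\infty$. What remains is a Riemann sum of a continuous
function. We obtain norm resolvent convergence, trapped or not, and the two
$\Gamma$-convergence inequalities then follow from the spectral theorem. The
dimensions $d=2$ and $d=3$ are treated together. About the Green function we
use only its continuity off the diagonal and the diamagnetic inequality, and
no theorem on $\Gamma$-convergence is invoked.

We are not aware of an earlier use of this observation for the present
problem, but the individual tools are known. The splitting of the matrix in
Krein's formula into diagonal and off-diagonal parts appears in
\cite{EN03,CCF26}, and the estimate of the latter by row sums in \cite{EN03}.
Averages over disjoint balls around the centers are used for the Coulomb kernel
in \cite{CCF26}, following \cite{PV80}. Brasche and O\v{z}anov\'a \cite{BO07}
pass from weak convergence of measures to norm resolvent convergence through a
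different double limit, based on $-\Delta+\varepsilon^2\Delta^2$. The identity
that changes the spectral parameter is classical \cite{Ka76}, and so is the use
of Yosida approximations to pass from resolvents to forms \cite{DM93,Mo94}.

\medskip

Section~\ref{sec:main} describes the model and states the results.
Section~\ref{sec:prel} recalls standard facts on the Green function and on
point interactions at fixed $N$. The whole convergence argument is in
Section~\ref{sec:proofs}.

\section{Setting and Main Results}\label{sec:main}

Let $d\in\{2,3\}$, $\Av\in C^\infty(\R^d;\R^d)$ and
$0\leq V\in L^p_{\mathrm{loc}}(\R^d)$ with $p>3$. Inner products are
antilinear in the first entry, $\C^N$ carries the Euclidean one, and
$\|\cdot\|$ is the operator norm. We denote by $H_0\geq0$ the self-adjoint
operator in $L^2=L^2(\R^d)$ associated with the closed form
\[
 Q_0[\psi]:=\|(-i\nabla+\Av)\psi\|_2^2+\|\sqrt V\psi\|_2^2,
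\]
whose domain $\dom[Q_0]$ consists of all $\psi\in L^2$ for which both terms
are finite. For $\lambda>0$, let $G_0^\lambda(\xv,\yv)$ be the kernel of
$R_0^\lambda:=(H_0+\lambda^2)^{-1}$, and write
$G^\lambda_\yv:=G_0^\lambda(\,\cdot\,,\yv)\in L^2$.

Fix a reference value $\lambda_0>0$. Given distinct points
$\xv_1,\dots,\xv_N$ and real numbers $\alpha_1,\dots,\alpha_N$, define a map
$T_N^\lambda:\C^N\to L^2$ and a Hermitian matrix $\Xi_N^\lambda$ by
\begin{gather}
 T_N^\lambda q:=\sum_{j=1}^N q_j\,G^\lambda_{\xv_j},\nonumber\\
 [\Xi_N^\lambda]_{ij}:=
 \begin{cases}
  \alpha_j+\lim\limits_{\xv\to\xv_j}
   \big(G_0^{\lambda_0}(\xv,\xv_j)-G_0^\lambda(\xv,\xv_j)\big), & i=j,\\
  -G_0^\lambda(\xv_i,\xv_j), & i\neq j.
 \end{cases}\label{eq:Xi}
\end{gather}
The form $Q_N$ with point interactions is defined on the functions
$\psi=\phi+T_N^\lambda q$, with $\phi\in\dom[Q_0]$ and $q\in\C^N$, by
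\begin{equation}\label{eq:QN}
 Q_N[\psi]+\lambda^2\|\psi\|_2^2
 :=Q_0[\phi]+\lambda^2\|\phi\|_2^2+\ip{q}{\Xi_N^\lambda q}.
\end{equation}
This is the construction of \cite{Te90}, in the normalization of \cite{CCF26}.
The form is closed, bounded below and independent of $\lambda$ (see
\S\ref{subsec:krein}). We call $H_N$ the associated operator.

The hypotheses are those of \cite{CCF26}, except that we allow the points to
depend on $N$.

\begin{assumption}[Limiting density]\label{ass:U}
The points lie in $\Omega:=\supp U$, where $U$ is a bounded probability
density with compact support, and the measures
$\mu_N:=\frac1N\sum_{j=1}^N\delta_{\xv_j}$ converge weakly to
$U(\xv)\,\diff\xv$.
\end{assumption}

\begin{assumption}[Separation]\label{ass:sep}
For some $\ell>0$ and all $N$, we have $|\xv_i-\xv_j|\geq\ell N^{-1/d}$
whenever $1\leq i<j\leq N$.
\end{assumption}

\begin{assumption}[Couplings]\label{ass:a}
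We have $\alpha_j=Na(\xv_j)$, where $a:\R^d\to(0,\infty)$ is bounded and
continuous.
\end{assumption}

Since $a_0:=\min_\Omega a>0$, the function $W:=U/a$ is bounded. The homogenized
operator and its form are
\[
 H_\infty:=H_0-W,\qquad
 Q_\infty[\psi]:=Q_0[\psi]-\ip{\psi}{W\psi},\qquad
 \dom[Q_\infty]:=\dom[Q_0].
\]
We write $R_N^\lambda:=(H_N+\lambda^2)^{-1}$ and
$R_\infty^\lambda:=(H_\infty+\lambda^2)^{-1}$. All forms take the value
$+\infty$ off their domains.

To see heuristically where $W$ comes from, keep only the entries $\alpha_j$ of
the matrix in Krein's formula \eqref{eq:krein}. This gives
\[
 R_N^\lambda\approx R_0^\lambda+\frac1N\sum_{j=1}^N
 \frac{|G^\lambda_{\xv_j}\rangle\langle G^\lambda_{\xv_j}|}{a(\xv_j)}
 \;\xrightarrow[N\to\infty]{}\;R_0^\lambda+R_0^\lambda WR_0^\lambda,
\]
which is the first Born approximation to $R_\infty^\lambda$. We will show that
this crude approximation is accurate enough to prove the following two results.

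\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
Under Assumptions \ref{ass:U}--\ref{ass:a}, $Q_\infty$ is the $\Gamma$-limit of
$Q_N$ for both weak and strong convergence in $L^2$. That is:
\begin{enumerate}
\item[(i)] if $\psi_N\to\psi$ weakly in $L^2$, then
 $Q_\infty[\psi]\leq\liminf_{N\to\infty}Q_N[\psi_N]$;
\item[(ii)] every $\psi\in\dom[Q_\infty]$ is the strong $L^2$ limit of some
 $\psi_N\in\dom[Q_N]$ with $\lim_{N\to\infty}Q_N[\psi_N]=Q_\infty[\psi]$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Operator convergence]\label{thm:norm}
Under Assumptions \ref{ass:U}--\ref{ass:a}, there is $\lambda_*>0$ such that
\[
 \lim_{N\to\infty}\big\|(H_N-z)^{-1}-(H_\infty-z)^{-1}\big\|=0
\]
for every $z\in\C\setminus\R$ and every real $z\leq-\lambda_*^2$.
\end{theorem}

Theorem~\ref{thm:gamma} is \cite[Thm.~2.1]{CCF26}. Theorem~\ref{thm:norm}
contains \cite[Cor.~2.1]{CCF26}, where convergence in norm requires $H_0$ to
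have compact resolvent.

\begin{remark}[Unshifted forms]
In \cite{CCF26}, inequality (i) is derived for $Q_N+\lambda^2\|\cdot\|_2^2$,
and the shift is removed by an appeal to general theory. For weakly convergent
sequences this step needs more than a uniform lower bound: the constant
sequence of forms $-\|\cdot\|_2^2$ satisfies (i) after a shift, but not before.
We prove (i) for the unshifted forms, as stated, using the compactness of
$R_\infty^\lambda-R_0^\lambda$.
\end{remark}

\section{Preliminaries}\label{sec:prel}

The material in this section is standard and does not involve the limit
$N\to\infty$. We include the verifications to keep the paper self-contained.

\subsection{Green functions}

Let
\[
 g^\lambda(\xv):=\int_0^\infty e^{-\lambda^2t}\,(4\pi t)^{-d/2}
 e^{-|\xv|^2/4t}\,\diff t
\]
be the Green function of $-\Delta+\lambda^2$. It is positive, it belongs to
$L^2$ because $d\leq3$, and
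\begin{equation}\label{eq:g}
 \int_{\R^d}g^\lambda\,\diff\xv=\lambda^{-2},\qquad
 \Delta g^\lambda=\lambda^2g^\lambda>0\quad\text{on }\R^d\setminus\{0\}.
\end{equation}

We quote one result on $H_0$. If $|\Av|^2$, $\nabla\cdot\Av$ and $V\geq0$ are
locally in the Kato class, as they are here, then $e^{-tH_0}$ has a kernel
$k_t(\xv,\yv)=\overline{k_t(\yv,\xv)}$ that is jointly continuous for $t>0$ and
obeys the diamagnetic bound
$|k_t(\xv,\yv)|\leq(4\pi t)^{-d/2}e^{-|\xv-\yv|^2/4t}$; see
\cite[Prop.~2.9 and \S6]{BHL00}. By dominated convergence,
$G_0^\lambda=\int_0^\infty e^{-\lambda^2t}k_t\,\diff t$ is continuous off the
diagonal, and
\begin{equation}\label{eq:dia}
 |G_0^\lambda(\xv,\yv)|\leq g^\lambda(\xv-\yv),\qquad
 (R_0^\lambda f)(\xv)=\ip{G_\xv^\lambda}{f}\quad\text{for }f\in L^2.
\end{equation}

\begin{lemma}\label{lem:green}
The map $\yv\mapsto G^\lambda_\yv$ is bounded and continuous from $\R^d$ to
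$L^2$. For $\lambda,\kappa>0$ and $\xv\neq\yv$,
\begin{equation}\label{eq:resid}
 G_0^\lambda(\xv,\yv)-G_0^\kappa(\xv,\yv)
 =(\kappa^2-\lambda^2)\ip{G^\lambda_\xv}{G^\kappa_\yv}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:dia}, $\|G_\yv^\lambda\|_2\leq\|g^\lambda\|_2$. If $\yv_n\to\yv$,
then $G^\lambda_{\yv_n}\to G^\lambda_\yv$ almost everywhere, and the majorants
$g^\lambda(\,\cdot-\yv_n)$ converge in $L^2$. Generalized dominated convergence
gives $G^\lambda_{\yv_n}\to G^\lambda_\yv$ in $L^2$. Equation \eqref{eq:resid}
is the first resolvent identity written for the kernels. It holds at every
point off the diagonal, because both sides are continuous there.
\end{proof}

\subsection{Krein's formula}\label{subsec:krein}

Put $E_\lambda:=Q_0+\lambda^2\|\cdot\|_2^2$. The decomposition
$\psi=\phi+T_N^\lambda q$ is unique. Indeed, if $T_N^\lambda q\in\dom[Q_0]$,
then $\sum_j\overline{q_j}f(\xv_j)=E_\lambda[T_N^\lambda q,f]$ is bounded in the
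$H^1$ norm for test functions $f$ supported in a fixed ball. Since $d\geq2$,
this forces $q=0$.

As we shall let $\lambda$ vary, we check that \eqref{eq:QN} does not depend on
it. Let $t=\kappa^2-\lambda^2$, $v=T_N^\kappa q$ and $w=T_N^\lambda q-v$, so
that $\psi=(\phi+w)+v$. By \eqref{eq:resid},
\[
 w=tR_0^\lambda v\in\dom(H_0),\qquad
 \ip{q}{(\Xi_N^\kappa-\Xi_N^\lambda)q}=t\ip{w+v}{v}.
\]
Hence $E_\lambda[\phi,w]=t\ip{\phi}{v}$ and $E_\lambda[w]=t\ip{w}{v}$. In
passing from $\lambda$ to $\kappa$, the right side of \eqref{eq:QN} therefore
changes by
\begin{multline*}
 E_\kappa[\phi+w]-E_\lambda[\phi]+t\ip{w+v}{v}\\
 =t\big(\|\phi+w\|_2^2+2\operatorname{Re}\ip{\phi+w}{v}+\|v\|_2^2\big)
 =t\|\psi\|_2^2,
\end{multline*}
as required. We will need $H_N$ only in the following situation, which occurs
for all large $N$.

\begin{lemma}\label{lem:krein}
If $\Xi_N^\lambda$ is positive definite, then $Q_N$ is closed, $-\lambda^2$
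lies below the spectrum of $H_N$, and
\begin{equation}\label{eq:krein}
 R_N^\lambda=R_0^\lambda+T_N^\lambda\,(\Xi_N^\lambda)^{-1}\,(T_N^\lambda)^*.
\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{eq:QN} is the square of a complete norm on
$\dom[Q_0]\oplus\C^N$ that controls $\|\psi\|_2$. This gives the first two
claims. For $f\in L^2$, take $\phi=R_0^\lambda f$ and
$q=(\Xi_N^\lambda)^{-1}(T_N^\lambda)^*f$. Then $\psi=\phi+T_N^\lambda q$
satisfies, for every $\psi'=\phi'+T_N^\lambda q'\in\dom[Q_N]$,
\[
 Q_N[\psi',\psi]+\lambda^2\ip{\psi'}{\psi}
 =\ip{\phi'}{f}+\ip{q'}{(T_N^\lambda)^*f}=\ip{\psi'}{f}.
\]
Thus $\psi=R_N^\lambda f$.
\end{proof}

\section{Proofs}\label{sec:proofs}

Assumptions \ref{ass:U}--\ref{ass:a} are in force from now on. Let $\omega$ be
the volume of a ball of radius $\ell/2$ in $\R^d$. For a function $b$ on
$\Omega$, set
\[
 D_N(b):=\diag\big(b(\xv_1),\dots,b(\xv_N)\big).
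\]
Limits in $N$ are always taken at fixed $\lambda$, and the meaning of
``$N$ large'' may depend on $\lambda$.

\subsection{Proof of the norm resolvent convergence}

The first lemma is the only place where the interaction between distinct
centers is estimated.

\begin{lemma}\label{lem:diag}
For every $\lambda>0$,
\[
 \limsup_{N\to\infty}\big\|\tfrac1N\Xi_N^\lambda-D_N(a)\big\|
 \leq\frac1{\omega\lambda^2}.
\]
\end{lemma}

\begin{proof}
The open balls $B_j$ with center $\xv_j$ and radius $\frac\ell2N^{-1/d}$ are
disjoint and have volume $\omega/N$. By \eqref{eq:g}, the function
$g^\lambda(\xv_i-\cdot\,)$ is subharmonic on $B_j$ for $j\neq i$, so its value
at $\xv_j$ is at most its average over $B_j$. Together with \eqref{eq:dia},
this gives, for each $i$,
\[
 \frac1N\sum_{j\neq i}|G_0^\lambda(\xv_i,\xv_j)|
 \leq\frac1\omega\sum_{j\neq i}\int_{B_j}g^\lambda(\xv_i-\yv)\,\diff\yv
 \leq\frac1{\omega\lambda^2}.
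\]
The diagonal entries of $\frac1N\Xi_N^\lambda-D_N(a)$ are uniformly
$\mathcal{O}(1/N)$, by \eqref{eq:Xi} and Lemma~\ref{lem:green}. The claim
follows, since the norm of a Hermitian matrix is at most its largest absolute
row sum.
\end{proof}

The second lemma is the convergence of Riemann sums.

\begin{lemma}\label{lem:riemann}
For every $\lambda>0$ and $b\in C(\Omega)$, in operator norm,
\[
 \tfrac1N\,T_N^\lambda\,D_N(b)\,(T_N^\lambda)^*
 \;\xrightarrow[N\to\infty]{}\;R_0^\lambda\,bU\,R_0^\lambda.
\]
\end{lemma}

\begin{proof}
Let $F(\xv):=b(\xv)\,|G_\xv^\lambda\rangle\langle G_\xv^\lambda|$. The left side
is $\int F\,\diff\mu_N$, and by \eqref{eq:dia} the right side is
$\int FU\,\diff\xv$. By Lemma~\ref{lem:green}, $F$ is norm continuous on the
compact set $\Omega$. Using partitions of unity, we can thus approximate it
uniformly by finite sums $\sum_k\chi_k(\xv)F(\yv_k)$, with $\chi_k$ scalar and
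continuous. For such sums, Assumption~\ref{ass:U} gives convergence of the
integrals in norm. This carries over to $F$, because all the measures have
mass one.
\end{proof}

We can now compare the two resolvents at large negative energy. Set
\[
 \lambda_*^2:=\max\Big\{\frac4{\omega a_0},\,2\|W\|_\infty\Big\},\qquad
 C:=\frac{4\|U\|_\infty}{\omega a_0^2}+2\|W\|_\infty^2.
\]

\begin{proposition}[Born approximation]\label{prop:born}
Let $\lambda\geq\lambda_*$. Then $-\lambda^2$ lies below the spectrum of
$H_\infty$ and, for $N$ large, below that of $H_N$. Moreover,
\begin{equation}\label{eq:born}
 \limsup_{N\to\infty}\|R_N^\lambda-R_\infty^\lambda\|\leq C\lambda^{-6}.
\end{equation}
\end{proposition}

\begin{proof}
We omit the superscript $\lambda$ and put $M_N:=\frac1N\Xi_N$. For $N$ large,
Lemma~\ref{lem:diag} gives $\|M_N-D_N(a)\|\leq2/(\omega\lambda^2)\leq a_0/2$.
Hence $M_N\geq a_0/2$, so Lemma~\ref{lem:krein} applies, and
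\begin{equation}\label{eq:inverse}
 \|M_N^{-1}-D_N(1/a)\|
 =\big\|M_N^{-1}\big(D_N(a)-M_N\big)D_N(1/a)\big\|
 \leq\frac4{\omega a_0^2\lambda^2}.
\end{equation}
Also $H_\infty+\lambda^2\geq\lambda^2/2$. Krein's formula and the iterated
second resolvent identity read
\begin{align*}
 R_N&=R_0+\tfrac1NT_ND_N(1/a)T_N^*
      +\tfrac1NT_N\big(M_N^{-1}-D_N(1/a)\big)T_N^*,\\
 R_\infty&=R_0+R_0WR_0+R_0WR_\infty WR_0.
\end{align*}
The difference of the middle terms tends to zero, by Lemma~\ref{lem:riemann}
with $b=1/a$. The same lemma with $b=1$ gives
\[
 \tfrac1N\|T_N\|^2=\big\|\tfrac1NT_NT_N^*\big\|
 \longrightarrow\|R_0UR_0\|\leq\|U\|_\infty\lambda^{-4}.
\]
By \eqref{eq:inverse}, the norm of the last term of $R_N$ therefore has limit
superior at most $4\|U\|_\infty/(\omega a_0^2\lambda^6)$. The last term of
$R_\infty$ has norm at most $2\|W\|_\infty^2\lambda^{-6}$.
\end{proof}

The error in \eqref{eq:born} decays so fast that it must be zero.

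\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Fix $z$, and let $X_N:=(H_N-z)^{-1}$ and $X_\infty:=(H_\infty-z)^{-1}$. There
is a constant $m$ with $\|X_\infty\|\leq m$ and $\|X_N\|\leq m$ for $N$ large.
This follows from self-adjointness if $z\notin\R$, and from
Proposition~\ref{prop:born} if $z\leq-\lambda_*^2$.

Now take any $\lambda\geq\lambda_*$ and put $\zeta:=z+\lambda^2$. The first
resolvent identity gives $(1+\zeta X_N)R_N^\lambda=X_N$ and
$R_\infty^\lambda(1+\zeta X_\infty)=X_\infty$, whence
\[
 X_N-X_\infty=(1+\zeta X_N)\,(R_N^\lambda-R_\infty^\lambda)\,(1+\zeta X_\infty).
\]
By \eqref{eq:born},
\[
 \limsup_{N\to\infty}\|X_N-X_\infty\|
 \leq C\,\frac{(1+m|z|+m\lambda^2)^2}{\lambda^6}.
\]
The left side, $C$ and $m$ do not depend on $\lambda$. Letting
$\lambda\to\infty$ proves the theorem.
\end{proof}

\subsection{Proof of the \texorpdfstring{$\Gamma$}{Gamma}-liminf inequality}

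Let $\psi_N\to\psi$ weakly. For $\lambda\geq\lambda_*$, consider the Yosida
approximation
\[
 f_\lambda(s):=\lambda^2-\frac{\lambda^4}{s+\lambda^2}
 =s-\frac{s^2}{s+\lambda^2}\leq s,\qquad s>-\lambda^2.
\]
By Theorem~\ref{thm:norm}, $f_\lambda(H_N)\to f_\lambda(H_\infty)$ in norm.
Furthermore,
\[
 f_\lambda(H_\infty)=f_\lambda(H_0)-\lambda^4\,(R_\infty^\lambda-R_0^\lambda).
\]
Here $f_\lambda(H_0)$ is bounded and non-negative, and
$R_\infty^\lambda-R_0^\lambda$ is compact, being the norm limit of the finite
rank operators $R_N^\lambda-R_0^\lambda$. The quadratic form of
$f_\lambda(H_\infty)$ is therefore lower semicontinuous along weakly convergent
sequences. Since $\psi_N$ is bounded, we obtain
\begin{align*}
 \liminf_{N\to\infty}Q_N[\psi_N]
 &\geq\liminf_{N\to\infty}\ip{\psi_N}{f_\lambda(H_N)\psi_N}\\
 &=\liminf_{N\to\infty}\ip{\psi_N}{f_\lambda(H_\infty)\psi_N}
 \geq\ip{\psi}{f_\lambda(H_\infty)\psi}.
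\end{align*}
On the spectrum of $H_\infty$, the bounded functions $f_\lambda(s)$ increase to
$s$ as $\lambda\to\infty$. By monotone convergence, the last expression tends
to $Q_\infty[\psi]$, whether this is finite or not. This proves
Theorem~\ref{thm:gamma}(i). \qed

\subsection{Proof of the \texorpdfstring{$\Gamma$}{Gamma}-limsup equality}

Let $\psi\in\dom[Q_\infty]$ and $\lambda=\lambda_*$. For $N$ large, set
\[
 h:=(H_\infty+\lambda^2)^{1/2}\psi,\qquad
 \psi_N:=(R_N^\lambda)^{1/2}h\in\dom[Q_N],
\]
and take $\psi_N:=0$ for the finitely many remaining $N$. The square root is
norm continuous on non-negative bounded operators, so Theorem~\ref{thm:norm}
gives $\psi_N\to(R_\infty^\lambda)^{1/2}h=\psi$ in $L^2$. Finally,
\[
 Q_N[\psi_N]+\lambda^2\|\psi_N\|_2^2=\|h\|_2^2
 =Q_\infty[\psi]+\lambda^2\|\psi\|_2^2,
\]
and hence $Q_N[\psi_N]\to Q_\infty[\psi]$. This proves
Theorem~\ref{thm:gamma}(ii). \qed

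\end{document}
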